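\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}\newcommand{\la}{\lambda}\newcommand{\cd}{\circledast}
\newcommand{\tp}{\tilde p}\newcommand{\td}{\tilde\partial}
\newcommand{\hu}{h^{\uparrow}}\newcommand{\hd}{h^{\downarrow}}
\newcommand{\ma}{\mathsf a}\newcommand{\mb}{\mathsf b}
\newcommand{\pp}{\mathsf p}\newcommand{\qq}{\mathsf q}
\newcommand{\D}{\mathcal D}\newcommand{\X}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Explicit super-Virasoro singular vectors]{Super-Virasoro singular vectors as explicit sums\\ of Jack superpolynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(r,s)$ singular vectors of the $N=1$ superconformal algebra are expanded in Jack superpolynomials, for all $r$ and $s$ and in both the Neveu--Schwarz and Ramond sectors. Every coefficient is obtained as an explicit product of linear factors. The terms that occur are labelled by self-complementary diagrams, as conjectured by Desrosiers, Lapointe and Mathieu and by Alarie-V\'ezina, Desrosiers and Mathieu. The expansion previously proved by Blondeau-Fournier, Mathieu, Ridout and Wood uses another value of the Jack parameter and leaves the general coefficient undetermined. We show in an appendix that its coefficients do not all split into linear factors over $\mathbb Q$.
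\end{abstract}
\maketitle

\section{Introduction}

\subsection{Earlier results}
In the free boson realization, a Virasoro singular vector is a Jack polynomial of rectangular shape \cite{MY,AMOS}. This has been extended in two ways to the superconformal algebra of central charge $\frac{15}2-3(t+t^{-1})$.

In the first, the free fermion is bosonized and the singular vector becomes an Uglov polynomial. This was conjectured in \cite{BBT} for the Neveu--Schwarz (NS) sector and studied in \cite{Yan}. It was proved for the NS and Ramond (R) sectors in \cite{BV}.

In the second, the fermion is kept and the vector is expanded in Jack superpolynomials (sJacks). For the Jack parameter $t$, it was conjectured in \cite{DLM} (NS) and \cite{ADM} (R) that only self-complementary diagrams occur and that the coefficients factorize. Blondeau-Fournier, Mathieu, Ridout and Wood \cite{BMRW} used screening charges to prove an expansion for the parameter $\kappa=2/(t-1)$. Their coefficients are scalar products, which they evaluate for $r\le2$ and which are unknown in general. Their theorem is sometimes quoted as a proof of the conjectures, but, as they point out, it concerns a different basis.

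\subsection{The results}
We determine all the coefficients for the Jack parameter $t$. The formulas are Theorem~\ref{thm:NS} (NS) and Theorem~\ref{thm:R} (R, both fermionic parities). They hold for all $r,s\ge1$ and all $t\notin\mathbb Q_{\le0}$, and they prove the selection rules and the factorization conjectured in \cite{DLM,ADM}. After a change of normalization they give a nonzero singular vector for every $t\ne0$ (Theorem~\ref{thm:all}).

Our products are organized differently from the conjectured ones, and we do not compare the two factor by factor. Nor do we compute the coefficients in the basis of \cite{BMRW}. Appendix~\ref{app:B} shows that no formula of the present type exists there.

\subsection{Outline of the argument}
\begin{enumerate}
\item The operator $\sum_{k>0}\mb_{-k}G_k$, where $\mb_k$ are the fermion modes, kills every singular vector. In the NS sector it is diagonal on the sJacks. In the R sector it is a quadratic expression in the operators that add or remove a circle.
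\item Commuting it with $G_{1/2}$, or with $G_0$, gives further linear constraints. These force self-complementarity. In the R sector they also fix the dependence on the circles.
\item What remains is a two-term recursion between neighbouring diagrams. It is solved by a hook-length identity common to the two sectors.
\end{enumerate}

Step (1) is modelled on the expression of the Calogero--Sutherland operator through Virasoro generators in \cite{AMOS}. In fermionic degree one, the operator $\D$ used below is the Nazarov--Sklyanin Lax operator, whose spectral theory is due to Mickler and Moll \cite{MM}. The weights $w_a$ are Kerov's transition probabilities \cite{Ker}. Operators that change a superpartition by half a box appear in \cite{DLMc,GJL}, and in the study of super Yangians and toroidal algebras \cite{GMT,KOS}. Selection rules of self-complementary type also occur in the vanishing integrals of \cite{RV}.

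\subsection{Organization of the article}
Section~\ref{sec:2} sets up the free fields and the combinatorics. Sections~\ref{sec:NS} and~\ref{sec:R} treat the two sectors, and Section~\ref{sec:all} the exceptional values of $t$. The facts about sJacks that we use are in Appendix~\ref{app:A}. Appendix~\ref{app:B} concerns the basis of \cite{BMRW}.

\section{Free fields and self-complementary diagrams}\label{sec:2}

\subsection{The Fock module}
Fix $r,s\ge1$ and $t\ne0$. The sector is NS if $r+s$ is even and R otherwise. Put
\[
\delta=\tfrac12(t-1),\qquad \eta=\tfrac12(rt-s),\qquad \omega=\tfrac12(rt+s),\qquad \alpha_0=2\delta/\sqrt t .
\]
Let $[\ma_m,\ma_n]=m\delta_{m,-n}$ and $\{\mb_k,\mb_l\}=\delta_{k,-l}$, where $k,l\in\mathbb Z+\frac12$ (NS) or $k,l\in\mathbb Z$ (R). The superconformal generators are
\begin{align*}
G_k&=\sum_m\ma_m\mb_{k-m}-\alpha_0(k+\tfrac12)\mb_k,\\
L_n&=\tfrac12\sum_m\ma_m\ma_{n-m}-\tfrac12\alpha_0(n+1)\ma_n+\tfrac12\sum_k(k+\tfrac12)\mb_{n-k}\mb_k\qquad(n\ne0).
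\end{align*}
We work in the Fock module on which $\ma_0=(\eta+\delta)/\sqrt t$, called $\mathcal F_{-r,-s}$ in \cite{BMRW}. We identify it with the ring of symmetric superfunctions $\Sigma=\mathbb C[p_1,p_2,\dots]\otimes\bigwedge[\tp_0,\tp_1,\dots]$ as follows. With $\partial_n=\partial/\partial p_n$, $\td_n=\partial/\partial\tp_n$ and $n>0$,
\begin{equation}\label{eq:modes}
\begin{gathered}
\ma_{-n}=-p_n/\sqrt t,\qquad \ma_n=-\sqrt t\,n\partial_n,\\
\text{NS:}\quad \mb_{\frac12-n}=\tp_{n-1}/\sqrt t,\qquad \mb_{n-\frac12}=\sqrt t\,\td_{n-1},\\
\text{R:}\quad \mb_{-n}=\tp_n/\sqrt2,\qquad \mb_n=\sqrt2\,\td_n,\qquad \mb_0=(\tp_0+\td_0)/\sqrt2 .
\end{gathered}
\end{equation}
This is the identification of \cite{DLM,ADM}, up to the automorphism $p_n\mapsto(-1)^np_n$, $\tp_n\mapsto(-1)^n\tp_n$. In both sectors
\begin{equation}\label{eq:G}
\sqrt t\,G_k=(\eta-2\delta k)\,\mb_k+\sqrt t\sum_{m\neq0}\ma_m\mb_{k-m}.
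\end{equation}
The grade of $p_n$ is $n$, and that of $\tp_n$ is $n+\frac12$ (NS) or $n$ (R). A vector is \emph{singular} if it is killed by all $L_n$ and $G_k$ with $n,k>0$. We use the following known result.

\begin{proposition}[\cite{KM}; see also {\cite[Prop.~2.1]{BMRW}} and \cite{BV}]\label{prop:E}
For generic $t$, this Fock module contains a nonzero singular vector of grade $rs/2$.
\end{proposition}

\subsection{Diagrams and paths}
A superpartition $\La$ is a partition $\La^*$, whose cells are called boxes, together with a set of addable cells of $\La^*$, called circles. The union of the boxes and circles is a partition $\La^\cd$. The sJack $P_\La$ is monic with parameter $t$, normalized as in \cite{BMRW,DLMe}. The two hook-lengths of a box $b$ are
\[
\hu_\La(b)=l_{\La^\cd}(b)+t\,(a_{\La^*}(b)+1),\qquad \hd_\La(b)=l_{\La^*}(b)+1+t\,a_{\La^\cd}(b),
\]
where $a(\cdot)$ and $l(\cdot)$ are the arm- and leg-lengths.

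The cell $a=(i,j)$, in row $i$ and column $j$, has upper left vertex $(i-1,j-1)$ and lower right vertex $(i,j)$. Consider the function $y(i,j)=tj-i-\eta$ on the plane. Its values at the centre and at the upper left vertex of $a$ are
\[
x_a=t\Bigl(j-\frac{r+1}2\Bigr)-\Bigl(i-\frac{s+1}2\Bigr),\qquad y_a=x_a-\delta .
\]
Its value at the lower right vertex is $x_a+\delta$.

Let $\square$ be the rectangle with $s$ rows and $r$ columns. A bar denotes the half-turn about its centre, so $\bar a=(s+1-i,r+1-j)$ and $x_{\bar a}=-x_a$. We call $\La$ \emph{self-complementary} if $\La^\cd\subseteq\square$ and $\overline{\La^\cd}=\square\setminus\La^*$. This applies in particular to ordinary partitions.

If $\La^\cd\subseteq\square$, the boundary of $\La$ is a path from the lower left corner of $\square$ ($y=-\omega$) to the upper right corner ($y=\omega$). It has east steps, north steps, and a diagonal step through each circle. These increase $y$ by $t$, $1$ and $t+1$ respectively. Self-complementarity says that the path is invariant under the half-turn. The path is then determined by its \emph{upper half}, which is an arbitrary path across the quadrant
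\[
Q=\{(i,j)\in\square:\ i\le\lfloor s/2\rfloor,\ j>\lceil r/2\rceil\}.
\]
(A step through the centre of $\square$ is not counted in the upper half.) For self-complementary $\La$, define
\begin{equation}\label{eq:H}
H_\La=\prod_{\substack{(i,j)\in\La^*\\ (s+1-i,\,j)\in\La^*}}\frac{\hd_\La(i,j)}{\hu_\La(i,j)} .
\end{equation}

\subsection{Adding and removing half a box}
In the rest of this section $t\notin\mathbb Q$, so distinct cells have distinct $x_a$. For a partition $\la$, set
\[
Y_\la(u)=\frac{\prod_{a\text{ addable}}(u-y_a)}{\prod_{b\text{ removable}}(u-x_b-\delta)},\qquad
\frac1{Y_\la(u)}=\sum_{a\text{ addable}}\frac{w_a(\la)}{u-y_a}.
\]
No factor cancels in $Y_\la$, so $w_a(\la)\ne0$. For a function $f$ of $y$, write $\av f=\sum_aw_a(\la)f(y_a)$.

Rescale the sJacks as $K_\La=P_\La/\prod_{b\in\La^*}\hu_\La(b)$. For a sequence $S=(a_1,\dots,a_m)$ of cells, let $K_{\la,S}$ be alternating in $S$ and zero unless all $a_i$ are addable to $\la$. If the $a_i$ are distinct addable cells listed from top to bottom, let $K_{\la,S}=K_\La$, where $\La^*=\la$ and the circles are the $a_i$. Let $\Sigma_\la$ be the span of the $K_{\la,S}$. Define operators by
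\[
\psi^+_aK_{\la,S}=K_{\la,(a,S)},\qquad \psi_aK_{\la,(a,S)}=w_a(\la)K_{\la,S}\quad(a\notin S),\qquad \phi_aK_{\la,S}=t^{-1}K_{\la-a,(a,S)} .
\]
Here $\psi_a$ gives zero unless $a$ is a circle, and $\phi_a$ gives zero unless $a$ is a removable box of $\la$. Put $\psi^+[f]=\sum_af(y_a)\psi_a^+$ and $\psi[f]=\sum_af(y_a)\psi_a$. On $\Sigma_\la$ we have the Clifford relations
\[
\{\psi^+[f],\psi[g]\}=\av{fg},\qquad \{\psi^+[f],\psi^+[g]\}=\{\psi[f],\psi[g]\}=0 .
\]
Finally, let
\begin{equation}\label{eq:D}
\D=\sum_{n\ge0}(2\delta n-\eta)\tp_n\td_n+\sum_{n\ge0,\,k\ge1}\bigl(p_k\tp_n\td_{n+k}+tk\,\tp_{n+k}\partial_k\td_n\bigr),
\qquad \phi=\sum_{k\ge1}k\,\tp_{k-1}\partial_k .
\end{equation}

\begin{proposition}\label{prop:half}
We have $\D K_{\la,S}=\bigl(\sum_{a\in S}y_a\bigr)K_{\la,S}$, and
\[
\tp_0=\psi^+[1],\quad \td_0=\psi[1],\quad t\sum_{k\ge1}k\tp_k\partial_k=\psi^+[y+\eta],\quad \sum_{k\ge1}p_k\td_k=\psi[y+\eta],\quad \phi=\sum_a\phi_a .
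\]
\end{proposition}
The proof is in Appendix~\ref{app:A}. Taking anticommutators gives $\av1=1$ and $\av y=-\eta$.

\subsection{A hook-length identity}
Call east and diagonal steps \emph{column steps}, and call north and diagonal steps \emph{row steps}. Order the steps along the path, and let $\pp^-$, $\pp^+$ be the values of $y$ at the start and end of a step $\pp$. The boxes of $\La$ correspond to the pairs $\pp<\qq$ consisting of a column step $\pp$ and a row step $\qq$. Their hook-lengths are
\begin{equation}\label{eq:hooks}
\hu=\qq^--\pp^-,\qquad \hd=\qq^+-\pp^+ .
\end{equation}
If $z$ is the value of $y$ at any vertex of the path, then
\begin{equation}\label{eq:Y}
\frac1{Y_{\La^*}(u)}=\frac1{u-z}\prod_{\substack{\pp\text{ column step}\\ \text{before the vertex}}}\frac{u-\pp^+}{u-\pp^++t}\ \prod_{\substack{\qq\text{ row step}\\ \text{after the vertex}}}\frac{u-\qq^-}{u-\qq^--1}.
\end{equation}
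Indeed, the right side does not change when the vertex moves across a step of any of the three kinds. At the last vertex it telescopes to the definition of $1/Y_{\La^*}$.

For self-complementary $\La$, with $r+s$ of either parity, put
\[
W_\La=H_\La\prod_{b\in\La^*}\hu_\La(b)\prod_{a\in Q\text{ a circle}}\frac1{2x_a}.
\]
If $c\ne\bar c$ is a circle of $\La$, then so is $\bar c$. Let $\La^c$ be the self-complementary superpartition obtained by turning $c$ into a box and erasing $\bar c$.

\begin{lemma}\label{lem:W}
$W_{\La^c}=4x_c(x_c+\delta)\,w_{\bar c}(\La^*)\,W_\La$.
\end{lemma}

\begin{proof}
There are three kinds of boxes $(\pp,\qq)$.
\begin{itemize}
\item If $\pp=\bar\qq$, then $\qq$ crosses a circle $a\in Q$ and $\hu=2x_a$. This factor cancels in $W_\La$.
\item If $\pp>\bar\qq$, the box contributes $\hu=\qq^--\pp^-$.
\item If $\pp<\bar\qq$, the box occurs in \eqref{eq:H} and contributes $\hd=(\bar\pp)^--(\bar\qq)^-$.
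\end{itemize}
For a step $\qq$ of the upper half, let $A_\qq(u)$ be the product of $u-\pp^-$ over the column steps $\pp$ with $\bar\qq<\pp<\qq$. Let $B_\qq(u)$ be the same product over row steps. Then
\begin{equation}\label{eq:AB}
W_\La=\prod_{\qq\text{ row step}}A_\qq(\qq^-)\prod_{\qq\text{ column step}}B_\qq(\qq^-),
\end{equation}
where both products run over the upper half.

Let $a\in Q$ be a circle, crossed by the step $\mathsf d$ from $z$ to $z+t+1$. Then $z+t=x_a+\delta$ and $z+1=x_a-\delta$. Write $A=A_{\mathsf d}$, $B=B_{\mathsf d}$ and
\[
O(u)=\prod_{\qq>\mathsf d\text{ column step}}\frac{u+\qq^-}{u+\qq^-+t}\ \prod_{\qq>\mathsf d\text{ row step}}\frac{u-\qq^-}{u-\qq^--1}.
\]
Formula \eqref{eq:Y} at the vertices $z$ and $-z$ reads
\[
\frac1{Y_{\La^*}(u)}=\frac{(u+z)\,O(u)}{(u+z+t)(u-z-1)}\,\frac{A(-u)}{A(-u-t)}=\frac{(u-z)\,O(u)}{(u+z+t)(u-z-1)}\,\frac{B(u)}{B(u-1)} .
\]
The residues at $y_{\bar a}=-z-t$ and $y_a=z+1$ are therefore
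\begin{equation}\label{eq:res}
w_{\bar a}=\frac t{2x_a}\frac{A(z+t)}{A(z)}\,O(-z-t),\qquad w_a=\frac1{2x_a}\frac{B(z+1)}{B(z)}\,O(z+1).
\end{equation}

In $\La^a$, the step $\mathsf d$ is replaced by an east step followed by a north step. In \eqref{eq:AB}, its factor $A(z)B(z)$ becomes $B(z)\cdot2t(z+t)A(z+t)$. For $\qq>\mathsf d$, the polynomials $A_\qq(u)$ and $B_\qq(u)$ are multiplied by $\frac{u+z+t}{u+z+t+1}$ and $\frac{u-z-t}{u-z}$ respectively. These steps thus contribute $O(-z-t)$ in total. By \eqref{eq:res}, $W_{\La^a}/W_\La=4x_a(x_a+\delta)w_{\bar a}$.

In $\La^{\bar a}$, the step $\mathsf d$ is replaced by a north step followed by an east step. Its factor becomes $A(z)\cdot2(z+1)B(z+1)$. For $\qq>\mathsf d$, the two polynomials are multiplied by $\frac{u-z-1}{u-z}$ and $\frac{u+z+1}{u+z+t+1}$, which contributes $O(z+1)$. Hence $W_{\La^{\bar a}}/W_\La=4x_a(x_a-\delta)w_a$. This is the claim for $c=\bar a$.
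\end{proof}

\section{The Neveu--Schwarz sector}\label{sec:NS}

\subsection{The formula}
\begin{theorem}\label{thm:NS}
Let $r+s$ be even, and define
\begin{equation}\label{eq:NS}
\chi_{r,s}=\sum_{\La\text{ self-complementary}}H_\La\prod_{a\in Q\setminus\La^\cd}\frac{x_a+\delta}{x_a-\delta}\ \prod_{a\in Q\text{ a circle}}(-1)^{r+1}\frac{2(x_a+\delta)}{t\,x_a}\ P_\La .
\end{equation}
If $t\notin\mathbb Q_{\le0}$, then $\chi_{r,s}$ is a nonzero singular vector. If $t\notin\mathbb Q$, every singular vector of grade $rs/2$ is a multiple of it.
\end{theorem}

It suffices to prove the last sentence. Indeed, Proposition~\ref{prop:E} then shows that $\chi_{r,s}$ is singular for generic $t$. Being singular is a system of identities between rational functions of $t$. Each linear factor in \eqref{eq:NS} has the form $it+j$ with $i,j\ge0$ not both zero, and the sJacks are regular outside $\mathbb Q_{\le0}$. So the identities hold, and $\chi_{r,s}\ne0$, for all $t\notin\mathbb Q_{\le0}$.

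We now fix $t\notin\mathbb Q$ and a singular vector $\chi$ of grade $rs/2$.

\subsection{Splitting the constraint $G_{1/2}\chi=0$}
Insert \eqref{eq:G} into $\sum_{k>0}\mb_{-k}G_k$. The terms with two fermionic creation operators add up to $\sum_{k,l>0}\mb_{-k}\mb_{-l}\ma_{k+l}=0$. Comparing the other terms with \eqref{eq:D} gives
\[
-\sqrt t\sum_{k>0}\mb_{-k}G_k=\D+\delta\sum_{n\ge0}\tp_n\td_n .
\]
This operator kills $\chi$. By Proposition~\ref{prop:half}, it acts on $K_{\la,S}$ with eigenvalue $\sum_{a\in S}x_a$. The same proposition gives
\[
-G_{1/2}=\phi+\sum_{k\ge1}p_k\td_k-(\eta-\delta)\td_0=\sum_{a\in\mathbb Z^2}(\phi_a-x_a\psi_{\bar a}).
\]
Applied to $\chi$, the term labelled by $a$ produces a vector of eigenvalue $x_a$. These eigenvalues are distinct, so
\begin{equation}\label{eq:split}
\phi_a\chi=x_a\psi_{\bar a}\chi\qquad\text{for every }a\in\mathbb Z^2 .
\end{equation}

\subsection{The selection rule}
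Suppose that $K_\La$ occurs in $\chi$, and let $a$ be a removable cell of $\La^\cd$. We claim that $\bar a$ has positive coordinates and $\bar a\notin\La^*$.

If $a$ is a box, let $\Omega$ be obtained by turning it into a circle. Then $K_\Omega$ occurs in $\phi_a\chi$, hence in $\psi_{\bar a}\chi$. So a circle can be added to $\Omega$ at $\bar a$. In particular $\bar a\notin\Omega^\cd=\La^\cd$.

If $a$ is a circle and $a\ne\bar a$, let $\Omega$ be obtained by erasing it. Then $K_\Omega$ occurs in $x_{\bar a}\psi_a\chi=\phi_{\bar a}\chi$, so $\bar a$ is a circle of $\Omega$. If $a=\bar a$ is a circle, the claim is clear.

Every cell of $\La^\cd$ lies weakly above and to the left of a removable cell. The claim therefore gives $\La^\cd\subseteq\square$ and $\overline{\La^\cd}\subseteq\square\setminus\La^*$. The grade condition is $|\La^*|+|\La^\cd|=rs$, so the last inclusion is an equality. Thus $\La$ is self-complementary.

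\subsection{The coefficients}
Let $a_1,\dots,a_k$ be the circles of $\La$ in $Q$. Let $S$ be the sequence $(\bar a_1,a_1,\dots,\bar a_k,a_k)$, followed by the central circle if $r$ is odd. Let $v_\La$ be the coefficient of $K_{\La^*,S}$ in $\chi$. It does not depend on the order of the pairs.

Take a circle $a\in Q$ of $\La$. Equation \eqref{eq:split} for $a$, at the diagram with the circle $\bar a$ erased, gives the first relation below. The same equation for $\bar a$ gives the second; there the sign of $x_{\bar a}$ is compensated by the transposition of $a$ and $\bar a$:
\[
v_{\La^a}=t\,x_a\,w_{\bar a}(\La^*)\,v_\La,\qquad v_{\La^{\bar a}}=t\,x_a\,w_a(\La^*)\,v_\La .
\]
By Lemma~\ref{lem:W},
\[
\frac{v_\La}{W_\La}=\frac{4(x_a+\delta)}t\,\frac{v_{\La^a}}{W_{\La^a}}=\frac{4(x_a-\delta)}t\,\frac{v_{\La^{\bar a}}}{W_{\La^{\bar a}}} .
\]
These moves connect all paths across $Q$. Hence, up to a common constant, $v_\La/W_\La$ is a product over the cells $a\in Q$. The factor is $1$ for a box, $4(x_a+\delta)/t$ for a circle and $(x_a+\delta)/(x_a-\delta)$ for an empty cell.

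Sorting $S$ from top to bottom gives $K_{\La^*,S}=(-1)^{k(r+1)}K_\La$. Since $W_\La K_\La=H_\La P_\La/\prod_i2x_{a_i}$, we obtain \eqref{eq:NS}. This proves Theorem~\ref{thm:NS}. \qed

\subsection{Examples}
Every self-complementary diagram occurs, so the number of terms is the Delannoy number of a $\lfloor s/2\rfloor\times\lfloor r/2\rfloor$ rectangle. In the usual notation $(\La^{\mathrm a};\La^{\mathrm s})$, the first cases with more than one term are
\begin{align*}
\chi_{2,2}&=P_{(2)}+\frac2{t+1}P_{(1,1)}-\frac4{t+1}P_{(1,0;)}=\frac{2p_1^2+(t-1)p_2-4\tp_1\tp_0}{t+1},\\
\frac t{t+1}\,\chi_{3,3}&=P_{(1;3)}+\frac{(t+2)(3t+1)}{2(t+1)^3}P_{(1;2,1)}+\frac{3t+1}{(t+1)^2}P_{(2,1,0;)} .
\end{align*}

\section{The Ramond sector}\label{sec:R}

\subsection{The formula}
Let $\nu\in\{\omega,-\omega\}$. For a sequence $S=(a_1,\dots,a_m)$ of addable cells, put
\[
\sigma_\nu(S)=\prod_{i=1}^m\frac{y_{a_i}+\nu}{2y_{a_i}}\prod_{1\le i<j\le m}\frac{y_{a_i}-y_{a_j}}{y_{a_i}+y_{a_j}} .
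\]

\begin{theorem}\label{thm:R}
Let $r+s$ be odd, and define
\begin{equation}\label{eq:R}
\chi^\nu_{r,s}=\sum_\la H_\la\prod_{a\in Q\setminus\la}\frac{(2x_a-1)(2x_a+t)}{(2x_a+1)(2x_a-t)}\ \sum_{\La:\ \La^*=\la}\sigma_\nu(S_\La)\prod_{b\in\la}\frac{\hu_\la(b)}{\hu_\La(b)}\ P_\La .
\end{equation}
Here $\la$ runs over the self-complementary partitions, and $S_\La$ lists the circles of $\La$ from top to bottom. The number of circles is restricted to the parity of $s$ if $\nu=\omega$, and to that of $r$ if $\nu=-\omega$.

If $t\notin\mathbb Q_{\le0}$, both $\chi^{\pm\omega}_{r,s}$ are nonzero singular vectors. If $t\notin\mathbb Q$, they span the space of singular vectors of grade $rs/2$.
\end{theorem}

The factor $\sigma_\omega$ vanishes when there is a circle in row $s+1$, and $\sigma_{-\omega}$ vanishes when there is one in column $r+1$. For odd $r$, the terms of $\chi^\omega_{r,s}$ are therefore exactly those allowed in \cite{ADM}.

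We shall see that the remaining factors $y_a+\nu$ and $y_a\pm y_c$ are differences between the values of $y$ at distinct vertices of the path of $\la$. So no factor vanishes for $t\notin\mathbb Q_{\le0}$. As in Section~\ref{sec:NS}, we may thus assume $t\notin\mathbb Q$. Let $V$ be the space of singular vectors of grade $rs/2$.

\subsection{Linear constraints}
By \eqref{eq:G} and Proposition~\ref{prop:half},
\[
\hat G:=-\sqrt{2t}\,G_0=\psi^+[y]+\psi[2y+\eta].
\]
The relation $2G_0^2=\{G_0,G_0\}$ of the algebra gives $\hat G^2=\eta^2+2tn$ at grade $n$. At grade $rs/2$ this is $\omega^2$.

The operator $\beta=\tp_0-\td_0$ satisfies $\beta^2=-1$ and anticommutes with every $\mb_k$, hence with every $G_k$. So $\beta$ and $\hat G$ preserve $V$, and $(\beta\hat G)^2=\omega^2$ on $V$. Thus $V=V_\omega\oplus V_{-\omega}$, where $\beta\hat G=\nu$ on $V_\nu$, and $\beta$ exchanges the two summands. (The eigenvalue of $G_0$ on singular vectors is discussed in \cite{Wat,BV}.) It is enough to show that $V_\nu\subseteq\mathbb C\chi^\nu_{r,s}$. For generic $t$, Proposition~\ref{prop:E} then makes both inclusions equalities.

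Fix $\chi\in V_\nu$. It is killed by
\begin{equation}\label{eq:G0}
\Gamma_0=\hat G+\nu\beta=\psi^+[y+\nu]+\psi[2y+\eta-\nu].
\end{equation}
Expand $-\sqrt t\sum_{k>0}\mb_{-k}G_k$ as in the NS sector. The terms without $\mb_0$ give $\D$ minus its terms containing $\tp_0$ or $\td_0$. The omitted terms are $\tp_0\psi[y]+\psi^+[y+\eta]\td_0$. The terms with $\mb_0$ give $\frac12\psi^+[y+\eta](\tp_0+\td_0)$. Using $\{\beta,\psi^+[y]\}=\eta$, we find
\[
-\sqrt t\sum_{k>0}\mb_{-k}G_k=\D-\tp_0\psi[y]+\tfrac12\psi^+[y+\eta]\beta=\X+\tfrac12\eta-\tfrac12\beta\hat G,
\qquad \X:=\D+\psi[y]\psi[1].
\]
So $\chi$ is an eigenvector of $\X$, with eigenvalue $(\nu-\eta)/2$. Both $\X$ and $\Gamma_0$ preserve each $\Sigma_\la$, so the component $\chi_\la\in\Sigma_\la$ satisfies the same two equations.

Fix $\la$ with $\chi_\la\ne0$, and write $Y=Y_\la$. On $\Sigma_\la$,
\[
[\X,\psi^+[f]]=\psi^+[yf]+\psi\bigl[y\av f-\av{yf}\bigr],\qquad [\X,\psi[g]]=-\psi[yg].
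\]
For generic $u$, define $\Gamma(u)=\psi^+[f]+\psi[g]$ with
\[
f=\frac{y+\nu}{u-y},\qquad g=1+Z\,\frac{y-u}{y+u},\qquad Z=\frac{u+\nu}{Y(u)} .
\]
Then $\av f=Z-1$ and $\av{yf}=u(Z-1)+\eta-\nu$. It follows that $u\Gamma(u)-[\X,\Gamma(u)]=\Gamma_0$, and so
\[
\bigl(u+\tfrac12(\nu-\eta)-\X\bigr)\Gamma(u)\chi_\la=0 .
\]
Since $\Sigma_\la$ is finite-dimensional, we conclude that, identically in $u$,
\begin{equation}\label{eq:Gu}
\Gamma(u)\chi_\la=0 .
\end{equation}

\subsection{The selection rule}
The square of $\Gamma(u)$ is the scalar
\[
\av{fg}=Z-1-Z\Bigl\langle\frac{y+\nu}{y+u}\Bigr\rangle=\frac{\nu^2-u^2}{Y(u)Y(-u)}-1 .
\]
By \eqref{eq:Gu} it vanishes, so $Y(u)Y(-u)=\omega^2-u^2$. For a removable box $b$, the pole of $Y$ at $x_b+\delta$ must then be compensated by a zero at $-x_b-\delta=y_{\bar b}$. Hence $\bar b$ is addable. As before, this gives $\la\subseteq\square$ and $\bar\la\subseteq\square\setminus\la$. Since $|\la|=rs/2$, the partition $\la$ is self-complementary.

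The addable cells of $\la$ inside $\square$ are exactly the cells $\bar b$ with $b$ removable. There is exactly one more addable cell, either $(1,r+1)$ with $y_a=\omega$ or $(s+1,1)$ with $y_a=-\omega$. In particular $y_a+y_c\ne0$ for all addable $a,c$. Let $T$ be the set of addable cells with $y_a\ne-\nu$. In either case
\begin{equation}\label{eq:YT}
Y(u)=(u+\nu)\prod_{a\in T}\frac{u-y_a}{u+y_a},\qquad
w_c=\frac{2y_c}{y_c+\nu}\prod_{e\in T\setminus c}\frac{y_c+y_e}{y_c-y_e}\quad(c\in T).
\end{equation}
For $\nu=\omega$, the size $|T|$ is the number of distinct values among $\la_1,\dots,\la_s$. These values are symmetric about $r/2$. The value $r/2$ occurs if $s$ is odd, and cannot occur if $s$ is even since $r$ is then odd. So $|T|\equiv s\pmod2$. Exchanging rows and columns, $|T|\equiv r\pmod 2$ for $\nu=-\omega$.

\subsection{The dependence on the circles}
Suppose that some addable cell $e$ has $y_e=-\nu$. The residue of $\Gamma(u)$ at $u=\nu$ is then a nonzero multiple of $\psi_e$. So all the circles that occur in $\chi_\la$ lie in $T$. The residue of \eqref{eq:Gu} at $u=y_a$ gives
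\begin{equation}\label{eq:ann}
\Bigl(\psi^+_a+w_a\,\psi\Bigl[\frac{y-y_a}{y+y_a}\Bigr]\Bigr)\chi_\la=0\qquad(a\in T).
\end{equation}
For a proper subset $S'$ of $T$, choose $a\in T\setminus S'$. Then \eqref{eq:ann} expresses the coefficient of $K_{\la,S'}$ through coefficients with two more circles. So the solution supported in $T$ is unique up to scale. We claim that
\begin{equation}\label{eq:gauss}
\chi_\la=u_\la\sum_{S\subseteq T,\ |S|\equiv|T|}\sigma_\nu(S)K_{\la,S}
\end{equation}
for some scalar $u_\la$. Each subset $S$ is taken in any one order.

For a subset $U\subseteq T$ of odd size, we have
\begin{equation}\label{eq:pf}
\sum_{c\in U}\frac{y_c-z}{y_c+z}\prod_{e\in U\setminus c}\frac{y_c+y_e}{y_c-y_e}=-\prod_{e\in U}\frac{z-y_e}{z+y_e}.
\end{equation}
Indeed, the two sides have the same simple poles and residues, so they differ by a constant. Each side takes opposite values at $z=0$ and $z=\infty$, so the constant is zero.

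Let $S\subseteq T$ be such that $U=T\setminus S$ has odd size. By \eqref{eq:YT},
\begin{equation}\label{eq:ws}
w_c\,\sigma_\nu(c,S)=\sigma_\nu(S)\prod_{e\in U\setminus c}\frac{y_c+y_e}{y_c-y_e}\qquad(c\in U).
\end{equation}
Apply the operator in \eqref{eq:ann} to the sum in \eqref{eq:gauss}, and take the coefficient of $K_{\la,S}$. By \eqref{eq:ws} and \eqref{eq:pf}, the second term of the operator contributes
\[
-w_a\,\sigma_\nu(S)\prod_{e\in U}\frac{y_a-y_e}{y_a+y_e}.
\]
If $a\in U$, this is zero, and so is the contribution of $\psi_a^+$. If $S=(a,S')$, it equals $-\sigma_\nu(S')$ by \eqref{eq:YT}, and it cancels the contribution of $\psi_a^+$. This proves \eqref{eq:gauss}.

\subsection{The dependence on the boxes}
Take first the sign of $\nu$ for which $|T|$ is even. Then $Y(0)=\nu$. Let $\chi_\la^{(2)}$ be the part of $\chi_\la$ of fermionic degree two. Equations \eqref{eq:ws} and \eqref{eq:pf} at $z=0$ give
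\begin{equation}\label{eq:d0}
\td_0\chi_\la^{(2)}=u_\la\,\psi^+\Bigl[\frac{y+\nu}{2y}\Bigr]K_\la .
\end{equation}
We now extract the part of fermionic degree zero from $L_1\chi=0$, where
\[
L_1=\sum_{k\ge1}(k+1)p_k\partial_{k+1}-(\eta-\delta)\partial_1+\tfrac12\td_0\td_1+\sum_{k\ge0}(k+\tfrac12)\tp_k\td_{k+1}.
\]
The last sum does not contribute. The first two terms act on $K_\la$ as
\begin{equation}\label{eq:L1}
\psi[y+\delta]\,\phi K_\la=t^{-1}\sum_{b\text{ removable}}x_b\,w_b(\la-b)K_{\la-b}.
\end{equation}

For the third term, let $\pi=\sum_{n\ge0}\tp_n\td_{n+1}$. On vectors of fermionic degree one, \eqref{eq:D} gives $\pi\D=(\D+2\delta)\pi+t\phi\td_0$, and $\td_1=\td_0\pi$. The vector $\Phi=\psi^+[1/(u-y)]K_\la$ satisfies $(u-\D)\Phi=\tp_0K_\la$ and $\td_0\Phi=K_\la/Y(u)$. Applying $\pi$, we get $(u-\D-2\delta)\pi\Phi=t\phi K_\la/Y(u)$. Therefore
\[
\td_1\Phi=\frac1{Y(u)}\sum_{b\text{ removable}}\frac{w_b(\la-b)}{u-x_b-\delta}K_{\la-b}.
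\]
Set $u=0$ and use \eqref{eq:d0}, together with $\td_1\tp_0K_\la=0$. This gives
\[
\tfrac12\td_0\td_1\chi^{(2)}_\la=-\frac{u_\la}4\sum_b\frac{w_b(\la-b)}{x_b+\delta}K_{\la-b}.
\]
Adding \eqref{eq:L1}, we arrive at
\begin{equation}\label{eq:rec}
\sum_\la u_\la\sum_b\rho(x_b)\,w_b(\la-b)K_{\la-b}=0,\qquad
\rho(x)=x-\frac t{4(x+\delta)}=\frac{(2x-1)(2x+t)}{4(x+\delta)} .
\end{equation}

Let $a\in Q$ be a removable box of a self-complementary $\la$, and put $\mu=\la-a$. The only self-complementary partitions containing $\mu$ are $\la$ and $\tilde\la=\mu+\bar a$. So \eqref{eq:rec} gives
\[
u_\la\,\rho(x_a)\,w_a(\mu)+u_{\tilde\la}\,\rho(-x_a)\,w_{\bar a}(\mu)=0 .
\]
Apply Lemma~\ref{lem:W} to the superpartition with boxes $\mu$ and circles $a,\bar a$. It gives
\[
\frac{W_{\tilde\la}}{W_\la}=\frac{(x_a-\delta)\,w_a(\mu)}{(x_a+\delta)\,w_{\bar a}(\mu)},\qquad\text{and hence}\qquad
\frac{u_{\tilde\la}}{W_{\tilde\la}}=\frac{(2x_a-1)(2x_a+t)}{(2x_a+1)(2x_a-t)}\,\frac{u_\la}{W_\la}.
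\]
Every self-complementary partition is reached by such moves from the one containing $Q$. Together with \eqref{eq:gauss} and the definitions of $W_\la$ and $K_\La$, this shows that $\chi$ is a multiple of \eqref{eq:R}.

Finally, every vector of $V_{-\nu}$ is of the form $\beta\chi$ with $\chi\in V_\nu$. By \eqref{eq:d0}, the part of $\beta\chi_\la$ of fermionic degree one is $u_\la\psi^+[(y-\nu)/2y]K_\la$. So $\beta\chi$ is given by \eqref{eq:gauss} for $-\nu$, with the same constants $u_\la$. This proves Theorem~\ref{thm:R}. \qed

\subsection{An example}
For $(r,s)=(2,3)$, the even singular vector is
\[
t\,\chi^{-\omega}_{2,3}=P_{(2,1)}+tP_{(1,0;2)}+\frac{2(t+1)}{(t+2)(t+3)}\bigl(3P_{(1,1,1)}+tP_{(1,0;1,1)}\bigr).
\]
Its part of fermionic degree zero is $\bigl(2p_1^3+(t-3)p_2p_1-(t-1)p_3\bigr)/(t+3)$. By \eqref{eq:modes}, this is proportional to $\ma_{-1}^3-\frac{t-3}{2\sqrt t}\ma_{-2}\ma_{-1}-\frac{t-1}{2t}\ma_{-3}$, in agreement with the example worked out in \cite{BMRW}.

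\section{Exceptional values of $t$}\label{sec:all}

At negative rational $t$, the sJacks and their coefficients may have poles. A single rescaling removes all of them.

\begin{theorem}\label{thm:all}
Let $\chi$ be one of the vectors \eqref{eq:NS}, \eqref{eq:R}, and let $n=\lfloor rs/2\rfloor$. Let $C(t)$ be the coefficient in $\chi$ of $p_1^n$ if $\chi$ is even, and of $\tp_0p_1^n$ if $\chi$ is odd. Then $C(t)$ is a nonzero rational function. In the power sum basis, $\chi/C(t)$ has coefficients in $\mathbb Q[t,t^{-1}]$, and it is a nonzero singular vector for every $t\ne0$.
\end{theorem}

\begin{proof}
Take any $t\ne0$ and a nonzero singular vector $\xi$ of grade $rs/2$ and of the same parity as $\chi$. In the R sector, assume also that $(\hat G+\nu\beta)\xi=0$. Write $\xi=p_1^df+(\text{lower powers of }p_1)$, with $f\ne0$ free of $p_1$.

The only terms of $L_m$ ($m>0$) and $G_k$ that raise the power of $p_1$ are $\ma_{-1}\ma_{m+1}$ and $\ma_{-1}\mb_{k+1}$. Hence $f$ is killed by $\ma_{m+1}$ and $\mb_{k+1}$ for all $m,k>0$. In the R sector, the extra equation gives $\mb_1f=0$ as well. So $f$ is a multiple of $1$ or $\tp_0$, and $d=n$. In particular $C(t)\not\equiv0$.

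Suppose that $\chi/C(t)$ had a pole at some $t_0\neq0$. The leading coefficient of its Laurent expansion would be such a vector $\xi$ for $t=t_0$, with no term in $p_1^n$. This is impossible. So $\chi/C(t)$ is regular for $t\neq0$. It is singular by continuity, and nonzero because one of its coefficients is $1$.
\end{proof}

\appendix
\section{Jack superpolynomials}\label{app:A}

The sJacks are symmetric functions of commuting variables $z_i$ and anticommuting variables $\theta_i$, with $p_n=\sum_iz_i^n$ and $\tp_n=\sum_i\theta_iz_i^n$. They are symmetrizations of nonsymmetric Jack polynomials, and are regular for $t\notin\mathbb Q_{\le0}$ (see \cite{LLN}). Write $c_a=y_a+\eta=t(j-1)-(i-1)$ for $a=(i,j)$. We quote four results.

\begin{enumerate}
\item[(J1)] \cite{DLMe} The sJack $P_\La$ is an eigenfunction of
\begin{align*}
D&=\frac t2\sum_iz_i^2\partial_{z_i}^2+\sum_{i\ne j}\frac{z_iz_j}{z_i-z_j}\Bigl(\partial_{z_i}-\frac{\theta_i-\theta_j}{z_i-z_j}\partial_{\theta_i}\Bigr),\\
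\Delta&=t\sum_iz_i\theta_i\partial_{z_i}\partial_{\theta_i}+\sum_{i\ne j}\frac{z_i\theta_j+z_j\theta_i}{z_i-z_j}\partial_{\theta_i}.
\end{align*}
The eigenvalues are the sums of $c_a$ over the boxes and over the circles, respectively.
\item[(J2)] \cite{DLMe,LLN} Consider the bilinear form with $(1,1)=1$ for which $p_n$ and $\tp_n$ are adjoint to $tn\partial_n$ and $t\td_n$. The sJacks are orthogonal for it. If $\La$ has $m$ circles, then $(P_\La,P_\La)=t^m\prod_{b\in\La^*}\hu_\La(b)/\hd_\La(b)$.
\item[(J3)] \cite[App.~B]{DLMc}, \cite{GJL} We have
\[
\tp_0P_\La=\sum_\Omega(-1)^{e}\prod_b\frac{\hu_\La(b)}{\hu_\Omega(b)}\,P_\Omega .
\]
Here $\Omega$ is $\La$ with one more circle, $e$ is the number of circles in higher rows, and $b$ runs over the boxes in the column of the new circle.
\item[(J4)] \cite[VI.6, VI.10]{Mac} For ordinary partitions,
\[
\partial_1P_\la=\sum_{\mu=\la-a}\ \prod_b\frac{\hd_\mu(b)\hu_\la(b)}{\hu_\mu(b)\hd_\la(b)}\,P_\mu ,
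\]
where $b$ runs over the boxes of $\mu$ in the row of $a$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
The second sum in $\Delta$ is a derivation. It kills $p_n$ and sends $\tp_n$ to $\sum_{k=1}^np_k\tp_{n-k}-n\tp_n$. By the chain rule, the first sum is $t\sum_nn\tp_n\td_n+t\sum_{n,k}k\tp_{n+k}\partial_k\td_n$. Thus $\D=\Delta-\eta\sum_n\tp_n\td_n$, and (J1) gives its eigenvalues.

A circle raises $\hu$ by $1$ in its column and $\hd$ by $t$ in its row, and changes no other hook-length. So (J3) says that $\tp_0=\psi^+[1]$. Formula \eqref{eq:Y} holds in any rectangle containing $\la$. Taking $z=y_a$ in it and using \eqref{eq:hooks}, we get
\begin{equation}\label{eq:w}
w_a(\la)=\prod_{b\in\la\text{ in the row of }a}\frac{\hd_\la(b)}{\hd_\la(b)+t}\ \prod_{b\in\la\text{ in the column of }a}\frac{\hu_\la(b)}{\hu_\la(b)+1}.
\end{equation}
By (J2), adding the circle $a$ therefore multiplies $(K_\La,K_\La)$ by $t\,w_a(\La^*)$. Taking adjoints gives $\td_0=\psi[1]$. The next two identities follow on computing $[\D,\tp_0]=\psi^+[y]$ and $[\td_0,\D]=\psi[y]$ from \eqref{eq:D}.

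It remains to treat $\phi=\sum_i\theta_i\partial_{z_i}$. A direct computation gives
\[
D+\Delta=\Bigl\{\phi,\ \frac t2\sum_iz_i^2\partial_{z_i}\partial_{\theta_i}+\sum_{i\ne j}\frac{z_iz_j}{z_i-z_j}\partial_{\theta_i}\Bigr\}.
\]
Since $\phi^2=0$, the operator $\phi$ commutes with $D+\Delta$, whose eigenvalue on $K_\La$ is $\sum_{a\in\La^\cd}c_a$. In the identity $0=\{\phi,\tp_0\}=\sum_a\{\phi,\psi_a^+\}$, the term labelled by $a$ shifts this eigenvalue by $c_a$. The $c_a$ are distinct, so $\{\phi,\psi_a^+\}=0$ for every $a$.

By (J4) and \eqref{eq:w},
\[
\sum_a\psi_a\phi K_\la=\td_0\phi K_\la=\partial_1K_\la=t^{-1}\sum_{b\text{ removable}}w_b(\la-b)K_{\la-b}.
\]
Separating eigenvalues again, $\psi_a\phi K_\la$ equals $t^{-1}w_a(\la-a)K_{\la-a}$ if $a$ is removable, and is zero otherwise. As $\phi K_\la$ has fermionic degree one, this gives $\phi K_\la=t^{-1}\sum_bK_{\la-b,(b)}$. Applying $\psi^+_{a_1}\cdots\psi^+_{a_m}$ proves that $\phi=\sum_a\phi_a$.
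\end{proof}

\section{The coefficients for the parameter $\kappa$}\label{app:B}

For $r=s=6$, the part of fermionic degree zero of the expansion in \cite{BMRW} is governed by $z_1\cdots z_6\,\Psi$, where
\[
\Psi=\pm\prod_{1\le i<j\le6}(z_i-z_j)\ \operatorname{pf}\Bigl(\frac1{z_i-z_j}\Bigr)=P^{(-3)}_{(4,4,2,2)}(z_1,\dots,z_6);
\]
see \cite[App.~B]{BMRW}. Write $\Psi=\sum_\la d_\la P^{(\kappa)}_\la$. The coefficient of $P^{(\kappa)}_{\la+(1^6)}$ in the singular vector is then $d_\la$ times a normalization factor, which is a ratio of products of linear factors in $\kappa$.

\begin{proposition}
$\displaystyle d_{(4,3,2,2,1)}=\frac{(\kappa+3)(3\kappa^2+8\kappa+1)}{3(\kappa+1)^3}$.
\end{proposition}

\begin{proof}
We have $d_{4422}=1$, and $d_\la=0$ unless $\la\le(4,4,2,2)$ in dominance order. The symmetry $\prod_iz_i^4\,\Psi(z^{-1})=\Psi(z)$ gives $d_{4332}=d_{44211}$.

Moreover, $\Psi$ is killed by $\sum_i\partial_{z_i}=6\partial_1+\sum_k(k+1)p_k\partial_{k+1}$. By \eqref{eq:L1}, this operator acts as in (J4), with each term multiplied by $6+c_a$ and with $\kappa$ in place of $t$. The coefficients of $P_{4421}$ and $P_{4322}$ give
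\begin{gather*}
\frac{2(\kappa+3)}{\kappa+1}+2d_{44211}=0,\\
\frac{2(3\kappa+5)(\kappa+3)(2\kappa+1)}{3(\kappa+1)^3}+\frac{2(\kappa+2)(3\kappa+1)}{(\kappa+1)^2}\,d_{4332}+2d_{43221}=0 .
\end{gather*}
Solving these equations gives the result.
\end{proof}

The quadratic factor is irreducible over $\mathbb Q$, and it remains so after the substitution $\kappa=2/(t-1)$. Hence the coefficients in this basis admit no product formula like \eqref{eq:NS}.

\end{document}
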